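\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\Sk}{\operatorname{Sk}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\eps}{\varepsilon}

\title{Annular webs and closed lattice paths in arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

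\begin{document}

\begin{abstract}
Akhmechet, Khovanov and Zhang matched non-elliptic annular $SL(3)$ webs with closed paths in the weight lattice. We extend their growth algorithm to every simple Lie algebra. For $SL(N)$, the resulting webs form a rotation-invariant basis of the annular skein module over the ring generated by $q^{\pm1}$ and the essential circles, and minimal cut paths recover the lattice path. In types $B_2$ and $G_2$ we obtain a bijection onto the set of all non-elliptic annular webs, by an argument that also covers $SL(3)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Webs describe intertwiners of quantum group representations by planar graphs \cite{Ku,CKM}. Bases made of webs are used in invariant theory, in skein theory, and in link homology, where they index idempotents of web algebras. In a disk, such bases are indexed by dominant lattice paths. Growth algorithms that turn a path into a web were given by Khovanov and Kuperberg \cite{KK} for $SL(3)$, by Westbury \cite{We1} for $G_2$, and by Westbury \cite{We2}, Fontaine \cite{Fo} and Elias \cite{El} for $SL(N)$.

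To construct annular web algebras, Akhmechet, Khovanov and Zhang \cite[Theorem 1.1]{AKZ} removed the dominance condition. For webs with all endpoints on one boundary circle, they showed that a growth algorithm $\G$ and a minimal cut path algorithm $\M$ are inverse bijections
\[
\{\text{closed $SL(3)$ lattice paths}\}
\ \mathrel{\mathop{\rightleftarrows}\limits^{\G}_{\M}}\
\{\text{non-elliptic annular $SL(3)$ webs}\}.
\]
Their proof analyzes the small faces of an $SL(3)$ web case by case. We extend their theorem to all $N$ and to all Lie algebras of rank two.

Section \ref{sec:webs} introduces the skein module $\Sk(S)$ of annular webs with boundary labels $S$. It is acted on by the essential circles $z_i$, one for each fundamental representation. In Section \ref{sec:bases} we define $\G$ by matching brackets cyclically. We also single out a class of \emph{primitive taut} $SL(N)$ webs by a max-flow min-cut condition. Our main result is the following; it combines Theorems \ref{thm:basis} and \ref{thm:taut}.

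\begin{theorem}\label{thm:intro1}
Let $N\geq2$, and let $S$ be any nonempty string of labels in $\{1,\dots,N-1\}$. There are explicit maps, commuting with rotation,
\[
\{\text{closed $SL(N)$ lattice paths of type }S\}
\ \mathrel{\mathop{\rightleftarrows}\limits^{\G}_{\M}}\
\{\text{primitive taut webs with boundary }S\}
\]
with the following properties.
\begin{enumerate}
\item The image of $\G$ is a basis of $\Sk(S)$ over $\Z[q^{\pm1}][z_1,\dots,z_{N-1}]$.
\item The composite $\M\circ\G$ is the identity.
\item Every primitive taut web $w$ equals a unit multiple of $\G(\M(w))$ plus webs with smaller minimal cuts. Choosing one web from each fiber of $\M$ always gives a basis.
\end{enumerate}
\end{theorem}

Over the field of rational functions, we prove the analogue of (1) for every simple Lie algebra, with arbitrary intertwiners allowed as vertices. Closed paths are then replaced by \emph{closed state strings}, the elements of weight zero in a tensor product of crystals.

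For $N\geq4$ we do not characterize the image of $\G$ by forbidden faces. In rank two we do, in Section \ref{sec:ranktwo}. The next statement is proved there as Theorem \ref{thm:bijection}.

\begin{theorem}\label{thm:intro2}
In each of the types $A_2$, $B_2$, $G_2$, and for every nonempty string $S$ of fundamental labels, growth and minimal cut paths give inverse bijections between closed state strings and non-elliptic annular webs with boundary $S$.
\end{theorem}

Type $A_2$ is the theorem of \cite{AKZ}, which our proof does not use.

We now describe the closest earlier work. Our local $SL(N)$ pieces are those of \cite{We2,Fo,El}, and the planar leading term argument in Lemma \ref{lem:planar} is Westbury's. Planar webs are built from colored matchings in \cite{We2,Ty,Bo}. Tautness is modeled on the coherent webs of \cite{FKK,Fo} and on the flows of \cite{KK,AKZ}. Over the field, abstract freeness of $\Sk(S)$ is a form of quantum separation of variables \cite{JL,Ba}, and Baumann's proof by crystals is an algebraic precursor of our indexing. Theorem \ref{thm:intro1} supplies a basis that consists of single webs, is integral, and is permuted by rotation. It does not yield a rotation-invariant basis in the disk, for which see \cite{GPPSS} when $N=4$.

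Annular webs without endpoints are treated by Cremaschi and Douglas \cite{CD} for $SL(N)$ and by Kenyon and Wu \cite{KW} for $Sp(4)$. Rank two webs on general surfaces are studied through confluence in \cite{SW}, and through tropical coordinates, for $SL(3)$ and $Sp(4)$, in \cite{DS,ISY}.

\section{Annular webs and state strings}\label{sec:webs}

\subsection{Annular webs}

Let $\g$ be a simple complex Lie algebra of rank $r$, with weight lattice $\Lambda$, fundamental weights $\omega_i$ and set of dominant weights $\Lambda_+$. Write $\mu\leq\lambda$ if $\lambda-\mu$ is a sum of positive roots. Only finitely many dominant weights lie below a given one.

Let $V(\lambda)$ be the irreducible $U_q(\g)$-module of highest weight $\lambda$ over $\K=\mathbb{C}(q^{1/2})$. Put $V_i=V(\omega_i)$, define $i^*$ by $V_i^*\cong V_{i^*}$, and fix a pivotal structure. For a \emph{label string} $X=(i_1,\dots,i_m)$ set
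\[
V_X=V_{i_1}\otimes\dots\otimes V_{i_m},\qquad
|X|=\omega_{i_1}+\dots+\omega_{i_m},\qquad
X^*=(i_m^*,\dots,i_1^*).
\]
All weights of $V_X$ are at most $|X|$. The weight space $V_X[\,|X|\,]$ is spanned by the product $v_X$ of highest weight vectors.

A \emph{web} is an embedded oriented graph, possibly with circles, whose edges have labels in $\{1,\dots,r\}$ and whose vertices carry intertwiners. We treat two settings simultaneously, each with its own ground ring $\Bbbk$.
\begin{itemize}
\item[(A)] Here $\g=\mathfrak{sl}_N$ and $\Bbbk=\Z[q^{\pm1}]$. The vertices are the merges $V_i\otimes V_j\to V_{i+j}$, splits $V_{i+j}\to V_i\otimes V_j$ and tags $V_i^*\cong V_{N-i}$ of \cite{CKM}. The module $V_i$ has a basis $v_I$ indexed by the $i$-element subsets of $\{1,\dots,N\}$. In these bases, a matrix entry of a vertex, cup or cap is a signed power of $q$ if the weights balance, and is zero otherwise.
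\item[(B)] Here $\g$ is arbitrary, $\Bbbk=\K$, and every intertwiner is allowed as a vertex.
\end{itemize}
A planar web evaluates to an intertwiner. We read it from left to right and list tensor factors from bottom to top.

Fix $S=(s_1,\dots,s_n)$ with $n\geq1$. Our annulus is the cylinder $(\mathbb{R}/n\Z)\times(-\infty,0]$, viewed also as a disk with a puncture at $-\infty$. A web has \emph{boundary $S$} if its endpoints are the points $(k,0)$, where an edge labeled $s_k$ enters the cylinder. Put $Q_k=(k+\frac12,0)$ and let $\rho_k$ be the vertical ray below $Q_k$.

\begin{definition}
The module $\Sk(S)$ is the free $\Bbbk$-module on isotopy classes of annular webs with boundary $S$, modulo all linear relations that hold under evaluation inside an embedded disk avoiding the puncture.
\end{definition}

Cutting along $\rho_0$ presents a web as the closure $\cl(f)$ of a planar web $f:V_X\otimes V_S\to V_X$. An edge crossing $\rho_0$ leftwards gives a factor $V_i^*$, which we may turn into $V_{i^*}$ by inserting two inverse bivalent vertices. An annular isotopy changes $f$ by planar isotopies and by moves that slide a piece of the web across $\rho_0$:
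\begin{equation}\label{eq:trace}
\cl(gf)=\cl(f(g\otimes1)),\qquad f:V_X\otimes V_S\to V_Y,\quad g:V_Y\to V_X.
\end{equation}

Let $z_i$ add a rightward circle labeled $i$ below a web. There are inverse isomorphisms between $V_i\otimes V_j$ and $V_j\otimes V_i$ that are $\Bbbk$-combinations of webs; in setting (A), rescale the braiding of \cite[Section 6]{CKM}. Hence the $z_i$ commute, and $\Sk(S)$ is a $\Bbbk[z_1,\dots,z_r]$-module. For $\nu=\sum\nu_i\omega_i\in\Lambda_+$ put $z^\nu=\prod z_i^{\nu_i}$.

\subsection{State strings and lattice paths}

Let $\B_i$ be the crystal of $V_i$. For $b\in\B_i$ put $\eps(b)=\sum_j\eps_j(b)\omega_j$ and $\varphi(b)=\sum_j\varphi_j(b)\omega_j$, so that $\wt b=\varphi(b)-\eps(b)$. The tensor product rule for crystals \cite{Ka} gives
\begin{equation}\label{eq:LR}
V(\lambda)\otimes V_i\cong\bigoplus_{b\in\B_i,\ \lambda-\eps(b)\in\Lambda_+}V(\lambda+\wt b).
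\end{equation}

\begin{definition}
A \emph{state string} for $S$ is a sequence $J=(b_1,\dots,b_n)$ with $b_k\in\B_{s_k}$. It is \emph{closed} if $\sum\wt b_k=0$. For a pair $(\lambda,J)$ with $\lambda\in\Lambda$ we write
\[
\lambda_k=\lambda+\wt b_1+\dots+\wt b_k\qquad(0\leq k\leq n).
\]
The pair is \emph{dominant} if $\lambda_{k-1}-\eps(b_k)\in\Lambda_+$ for all $k$. We write $(\mu,J')\prec(\lambda,J)$ if $\mu_k\leq\lambda_k$ for all $k$, with at least one strict inequality.
\end{definition}

For $SL(N)$ an element of $\B_i$ is determined by its weight. A closed state string is then the same as a \emph{closed lattice path of type $S$}: a path from $0$ to $0$ whose $k$-th step is a weight of $V_{s_k}$.

For fixed $J$, dominance is a separate lower bound on each coordinate of $\lambda$. So there is a unique $\lambda(J)\in\Lambda_+$ with
\begin{equation}\label{eq:shift}
(\lambda,J)\text{ is dominant}\iff\lambda\in\lambda(J)+\Lambda_+.
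\end{equation}
Iterating \eqref{eq:LR} gives
\begin{equation}\label{eq:count}
\dim\Hom_{U_q(\g)}(V_S,\K)=\#\{J\text{ closed}:\lambda(J)=0\}.
\end{equation}

\section{Web bases in the annulus}\label{sec:bases}

\subsection{Growth webs}

We begin with the local pieces.

\begin{lemma}\label{lem:tiles}
There are weight bases $\{v_b\}_{b\in\B_i}$ of the $V_i$, equal to the standard bases in setting \textup{(A)}, and planar webs
\[
H_{ij}:V_i\otimes V_j\to V_j\otimes V_i\quad(i\neq j),\qquad
t_b:V_{X_b}\otimes V_i\to V_{Y_b}\quad(b\in\B_i),
\]
where $|X_b|=\eps(b)$ and $|Y_b|=\varphi(b)$, such that the following hold.
\begin{enumerate}
\item $H_{ij}(v_{(i,j)})\in\Bbbk^\times v_{(j,i)}$.
\item $t_b(v_{X_b}\otimes v_b)\in\Bbbk^\times v_{Y_b}$, and $t_b(v_{X_b}\otimes v_{b'})=0$ if $b'\neq b$ and $\wt b'=\wt b$.
\item For the highest $b$, the web $t_b$ is the identity of $V_i$. For the lowest $b$, it is a duality pairing $V_{i^*}\otimes V_i\to\K$.
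\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Setting} (A). Let $H_{ij}$ be the ladder with one rung, labeled $|i-j|$, from the thicker input to the thinner one. Write the subset $b=I$ as a union of integer intervals
\[
I=(x_1,y_1]\cup\dots\cup(x_m,y_m],\qquad 0\leq x_1<y_1<\dots<x_m<y_m\leq N.
\]
Then $\eps(b)=\sum\omega_{x_j}$ and $\varphi(b)=\sum\omega_{y_j}$, where $\omega_0=\omega_N=0$.

The web $t_b$ is a tree whose trunk descends from the input $V_i$. Going down the trunk, an edge $x_1$ merges from the left, an edge $y_1$ splits off to the right, an edge $x_2$ merges from the left, and so on. After $x_m$ has merged, the trunk has label $y_m$ and turns right. If $x_1=0$ we omit the first merge. If $y_m=N$ the last merge is a pairing.

Give each side edge labeled $a$ the subset $(0,a]$. Give the trunk the subset $I\cup(0,x_j]$ below the $j$-th merge, and $I\setminus(0,y_j]$ below the $j$-th split. The weights then balance at every vertex. In a tree the outer weights determine the inner ones, so the coefficient in (2) is a single product of units. The same argument proves (1), with $(\min(i,j),\max(i,j)]$ on the rung. Part (3) is clear.

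\emph{Setting} (B). Let $H_{ij}$ be any isomorphism and let $\{v_b\}$ be the lower global basis. By \cite[Theorem 7]{Ka}, the subspace $F_j^mV_i$ is spanned by the $v_{b'}$ with $\eps_j(b')\geq m$.

Fix $b$, and put $\lambda=\eps(b)$, $W=V(\lambda)\otimes V_i$ and $\overline W=W/\sum_jF_jW$. For weight vectors $x,y$, the class of $F_jx\otimes y$ in $\overline W$ is a nonzero multiple of the class of $x\otimes F_jy$. Hence tensoring with the highest weight vector of $V(\lambda)$ induces a surjection
\[
V_i\Big/\sum_jF_j^{\eps_j(b)+1}V_i\longrightarrow\overline W.
\]
By \eqref{eq:LR} the two spaces have the same dimension, so this is an isomorphism. The coordinate functional of $v_b$ therefore descends to $\overline W[\varphi(b)]$. By semisimplicity it is the highest weight coefficient of an intertwiner $W\to V(\varphi(b))$. Compose this with the projection $V_{X_b}\to V(\lambda)$ and the inclusion $V(\varphi(b))\to V_{Y_b}$, for any strings $X_b,Y_b$ of the required weights. The result satisfies (2) and (3).
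\end{proof}

Fix such \emph{growth webs}, using the explicit ones in setting (A). Put $v_J=v_{b_1}\otimes\dots\otimes v_{b_n}$.

\subsection{Monotone webs}

A \emph{shuffle} is a composite of webs $1\otimes H_{ij}\otimes1$. There is a shuffle $V_X\to V_Y$ whenever $|X|=|Y|$.

\begin{definition}
Let $(\lambda,J)$ be dominant. A \emph{monotone web of type $(\lambda,J)$} is a planar web $V_{X_0}\otimes V_S\to V_{X_n}$ obtained by applying in turn webs of the form
\[
u_k'(1\otimes t_{b_k})(u_k\otimes1):V_{X_{k-1}}\otimes V_{s_k}\to V_{X_k}\qquad(k=1,\dots,n),
\]
where $|X_k|=\lambda_k$ and $u_k,u'_k$ are shuffles. When $S$ is empty we take it to mean a shuffle.
\end{definition}

By dominance, $X_{k-1}$ can be reordered so that it ends in $X_{b_k}$. Thus monotone webs exist for every choice of $X_0$ and $X_n$ of weights $\lambda_0$ and $\lambda_n$.

We draw $t_{b_k}$ as a thin \emph{box} hanging from the $k$-th boundary point, and $H_{ij}$ as a \emph{crossing}. A monotone web then becomes a diagram of labeled \emph{strands} running rightwards, in which strands with equal labels never cross.

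\begin{lemma}\label{lem:triangular}
Let $f$ be monotone of type $(\lambda,J)$. Then $f(v_{X_0}\otimes v_J)\in\Bbbk^\times v_{X_n}$. If $x$ has weight $\mu$ and $f(x\otimes v_{J'})\neq0$, then $(\mu,J')=(\lambda,J)$ or $(\mu,J')\prec(\lambda,J)$.
\end{lemma}

\begin{proof}
After $k$ steps, $x\otimes v_{b'_1}\otimes\dots\otimes v_{b'_k}$ has become a vector of weight $\mu_k$ in $V_{X_k}$. If it is nonzero, then $\mu_k\leq\lambda_k$. If equality holds for all $k$, each of these vectors is a multiple of $v_{X_k}$. By Lemma \ref{lem:tiles}, step $k$ then multiplies the coefficient by a unit if $b'_k=b_k$, and by zero otherwise.
\end{proof}

\begin{lemma}\label{lem:planar}
Let $|X|=\lambda$, and allow $S$ to be empty. For each closed $J$ with $(\lambda,J)$ dominant, choose a monotone web $f_J:V_X\otimes V_S\to V_X$ of that type. Then every planar web $V_X\otimes V_S\to V_X$ is a $\Bbbk$-combination of the $f_J$ and of webs
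\[
f(g\otimes1)\ \text{ with }g:V_X\to V_Z,\qquad\text{or}\qquad gf\ \text{ with }g:V_Z\to V_X,
\]
where $|Z|<\lambda$.
\end{lemma}

\begin{proof}
Bend the outputs upwards with the pairings of Lemma \ref{lem:tiles}(3). This identifies our webs with webs $V_T\to\K$, where $T=XSX^*$.

Choose a monotone web $p_K$ of type $(0,K)$ for each closed state string $K$ for $T$ with $\lambda(K)=0$. By Lemma \ref{lem:triangular}, the square matrix $(p_K(v_{K'}))$ is triangular with units on the diagonal, so it is invertible over $\Bbbk$. By \eqref{eq:count}, the $p_K$ form a $\K$-basis of the space of intertwiners. Any web takes values in $\Bbbk$ on the vectors $v_{K'}$, so its coefficients in this basis lie in $\Bbbk$.

Split $K=aJc$ according to $T=XSX^*$. Then $p_K$ is composed of three webs
\begin{equation}\label{eq:three}
V_X\to V_Z,\qquad V_Z\otimes V_S\to V_{Z'},\qquad V_{Z'}\otimes V_{X^*}\to\K,
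\end{equation}
with $|Z|=\wt a\leq\lambda$ and $|Z'|=-\wt c\leq\lambda$. If either inequality is strict, unbending $p_K$ gives a web of one of the two stated forms. Otherwise $a$ consists of highest elements and $c$ of lowest elements. These $K$ correspond exactly to the closed $J$ with $(\lambda,J)$ dominant. By Lemma \ref{lem:tiles}(3), for these $K$ we may take $p_K$ to be the bent web $f_J$.
\end{proof}

\subsection{Growth algorithm}\label{sec:growth}

Let $J$ be closed, and extend it periodically to all $k\in\Z$. We construct a periodic diagram in the universal cover of the annulus.

\emph{Step 1.} For each $k$ in order, write closing brackets labeled by the entries of $X_{b_k}$ from top to bottom, followed by opening brackets labeled by the entries of $Y_{b_k}$ from bottom to top. This is the order in which the legs of box $k$ are met on going around its underside.

\emph{Step 2.} For each label $i$, let $c_i$ be a running count of opening minus closing brackets with that label. It is periodic because $J$ is closed. Match each opening bracket with the first later bracket of the same label at which $c_i$ returns to its previous value. For each label this is a periodic noncrossing perfect matching. Call the matched pairs \emph{arcs}.

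\emph{Step 3.} On each line $x=k+\frac12$, stack the arcs that are open there, putting an arc higher if it closes earlier. The arcs closing at box $k$ then arrive on top, in the order $X_{b_k}$. Feed them into $t_{b_k}$. Take its outputs from lowest to highest, and move each one down across exactly those strands below it that close earlier.

In Step 3 an output crosses only arcs that opened before it and close before it. Such an arc interleaves with it, and so has a different label. Hence one period of the diagram is a monotone web. We define $\G(J)$ to be its closure.

\begin{lemma}\label{lem:growth}
The web $\G(J)$ is the closure of a monotone web of type $(\lambda(J),J)$. In the universal cover, any two of its strands cross at most once. Rotation by one step carries $\G(b_1,\dots,b_n)$ to $\G(b_2,\dots,b_n,b_1)$.
\end{lemma}

\begin{proof}
Let $(\lambda,J)$ be the type. The number of open arcs labeled $i$ at any position is $c_i-\min c_i$. The minimum is attained between the closing and the opening brackets of some box $k$, where this number is the $i$-th coordinate of $\lambda_{k-1}-\eps(b_k)$. So no coordinate of $\lambda$ can be lowered without losing dominance, and $\lambda=\lambda(J)$.

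Two arcs can cross only when the later one is inserted, which gives the second claim. The third holds because no step refers to a base point.
\end{proof}

\begin{example}
Take $N=4$, $S=(1,1,1,1)$ and $J=(\{4\},\{3\},\{2\},\{1\})$. Up to translation by $4$, the arcs are $(2,5)$, $(3,6)$ and $(4,7)$, with labels $3$, $2$ and $1$. They cross pairwise, and $(4,7)$ also crosses $(6,9)$. Thus $\G(J)$ has four crossings, and $\lambda(J)=\omega_1+\omega_2+\omega_3$.
\end{example}

For a dominant pair with $J$ closed, put $\G(\lambda,J)=z^{\lambda-\lambda(J)}\G(J)$. This is the closure of a monotone web of type $(\lambda,J)$.

\subsection{Minimal cut paths}

A \emph{cut path} is a simple path $\gamma$ that starts at the puncture and is transverse to the web. An edge labeled $i$ contributes $\omega_i$ to its weight $\wt\gamma$ each time $\gamma$ passes from the right of the edge to its left, and $\omega_{i^*}$ each time $\gamma$ passes the other way.

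We bound these weights by traces of intertwiners, of the kind studied in \cite{EK}. For $\mu\in\Lambda$, a closed string $J'$ and $f:V_X\otimes V_S\to V_X$, set
\[
\tau_{\mu,J'}(\cl f)=\tr\bigl(V_X[\mu]\to V_X[\mu],\ x\mapsto f(x\otimes v_{J'})\bigr).
\]
The trace is cyclic, so this is invariant under \eqref{eq:trace}. It respects local relations, since any disk can be moved off $\rho_0$. Hence it defines a linear map $\Sk(S)\to\Bbbk$. Lemma \ref{lem:triangular} gives
\begin{equation}\label{eq:tau}
\tau_{\lambda,J}(\G(\lambda,J))\in\Bbbk^\times,\qquad
\tau_{\mu,J'}(\G(\lambda,J))\neq0\ \Longrightarrow\ (\mu,J')\preceq(\lambda,J),
\end{equation}
where $\preceq$ means $\prec$ or equality of pairs.

\begin{lemma}\label{lem:cut}
If $w$ is a web with $\tau_{\mu,J'}(w)\neq0$, then $\mu_k\leq\wt\gamma$ for every cut path $\gamma$ to $Q_k$. In particular, $\lambda_k$ is the least weight of a cut path to $Q_k$ in $\G(\lambda,J)$.
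\end{lemma}

\begin{proof}
After an isotopy we may assume $\gamma=\rho_k$. The operator defining $\tau_{\mu,J'}(w)$ then factors through $V_Y[\mu_k]$ for a string $Y$ with $|Y|=\wt\gamma$. So this weight space is nonzero. For the last claim use \eqref{eq:tau}, and note that $\rho_k$ has weight $\lambda_k$ in $\G(\lambda,J)$.
\end{proof}

A \emph{height function} on a web is a map $h$ from its faces to $\Lambda$ with two properties. It vanishes on the face containing the puncture, and across each edge labeled $i$, the value on the left minus the value on the right is a weight of $V_i$. Equivalently, it is a choice of such a weight on each edge, balanced at every vertex. Summing along a cut path $\gamma$ to a face $F$ gives
\begin{equation}\label{eq:flow}
h(F)\leq\wt\gamma.
\end{equation}

\begin{definition}\label{def:taut}
Work in setting (A). A height function is \emph{tight} if, for each $k$, some cut path to $Q_k$ has weight $h(Q_k)$. A web is \emph{taut} if it has exactly one tight height function.

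In that case $\lambda_k=h(Q_k)$ is the least weight of a cut path to $Q_k$, by \eqref{eq:flow}. We let $\M(w)$ be the closed path with steps $\lambda_k-\lambda_{k-1}$. A taut web is \emph{primitive} if, for each $i$, the coefficient of $\omega_i$ vanishes in some $\lambda_k$.
\end{definition}

In setting (A), $\lambda_{k-1}-\eps(b_k)$ is the coordinatewise minimum of $\lambda_{k-1}$ and $\lambda_k$. Hence $(\lambda_0,\M(w))$ is dominant, and $w$ is primitive exactly when $\lambda_0=\lambda(\M(w))$.

\subsection{The basis theorem}

\begin{theorem}\label{thm:basis}
In both settings, the webs $\G(J)$, for $J$ a closed state string for $S$, form a basis of $\Sk(S)$ over $\Bbbk[z_1,\dots,z_r]$.
\end{theorem}

\begin{proof}
By \eqref{eq:shift}, we must show that the webs $\G(\lambda,J)$ form a $\Bbbk$-basis. Given a nontrivial combination of them, choose a $\prec$-maximal pair $(\lambda,J)$ with nonzero coefficient. By \eqref{eq:tau}, the value of $\tau_{\lambda,J}$ on the combination is a unit times that coefficient. This proves independence.

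Next we show that $\cl(f)$ lies in their span for every web $f:V_X\otimes V_S\to V_X$, by induction on $\lambda=|X|$. Let $E$ be the span of the closures of webs $V_Z\otimes V_S\to V_Z$ with $|Z|<\lambda$. By induction we may work modulo $E$.

For each closed $J$ with $(\lambda,J)$ dominant, write $\G(\lambda,J)=\cl(g_J)$, where $g_J:V_Y\otimes V_S\to V_Y$ is monotone and $|Y|=\lambda$. Choose shuffles $u:V_X\to V_Y$ and $u':V_Y\to V_X$. The web $f_J=u'g_J(u\otimes1)$ is again monotone of type $(\lambda,J)$. Apply Lemma \ref{lem:planar} with these $f_J$. The other webs in that lemma have closures in $E$, by \eqref{eq:trace}. So modulo $E$, the web $\cl(f)$ is a combination of the webs
\[
\cl(f_J)=\cl(uu'g_J).
\]
Now apply Lemma \ref{lem:planar}, with $S$ empty, to $uu':V_Y\to V_Y$. It is a multiple of the identity plus webs factoring through some $V_Z$ with $|Z|<\lambda$. By \eqref{eq:trace} again, $\cl(uu'g_J)\in\Bbbk\,\G(\lambda,J)+E$.
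\end{proof}

The next result completes the proof of Theorem \ref{thm:intro1}.

\begin{theorem}\label{thm:taut}
In setting \textup{(A)}, the web $\G(J)$ is primitive and taut, and $\M(\G(J))=J$. If $w$ is primitive and taut with $\M(w)=J$, then
\begin{equation}\label{eq:expansion}
w\in\Bbbk^\times\G(J)+\sum_{(\mu,J')\prec(\lambda(J),J)}\Bbbk\,\G(\mu,J').
\end{equation}
Any choice of one such $w$ for each closed $J$ is a basis over $\Bbbk[z_1,\dots,z_{N-1}]$.
\end{theorem}

\begin{proof}
Put $\lambda=\lambda(J)$. Give each strand of $\G(J)$ its highest weight, and extend over boxes and crossings as in the proof of Lemma \ref{lem:tiles}. This is a height function with $h(Q_k)=\lambda_k=\wt\rho_k$, so it is tight.

Any tight height function has the same values at the $Q_k$. It therefore has highest weights on all strands meeting $\rho_0$, and weight $\wt b_k$ on the $k$-th boundary edge. Proceed rightwards. At each crossing or box, the total weight forces all outputs to be highest, and the inner edges are then determined because the piece is a tree. So $\G(J)$ is taut and primitive, and $\M(\G(J))=J$.

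Now let $w$ be as stated. Expanding $\tau_{\lambda,J}(w)$ in the standard bases gives a sum of units, one for each height function with $h(Q_k)=\lambda_k$ for all $k$. These are the tight ones, so $\tau_{\lambda,J}(w)$ is a unit.

Expand $w$ in the basis $\G(\mu,J')$. If $(\mu,J')$ is maximal among the pairs that occur, then $\tau_{\mu,J'}(w)\neq0$ by \eqref{eq:tau}. Lemma \ref{lem:cut} gives $\mu_k\leq\lambda_k$ for all $k$, which in setting (A) means $(\mu,J')\preceq(\lambda,J)$. Applying $\tau_{\lambda,J}$ now shows that the coefficient of $\G(J)$ is a unit. This proves \eqref{eq:expansion}.

Finally, multiply \eqref{eq:expansion} by all monomials $z^\nu$. The order $\prec$ is translation invariant, and only finitely many dominant pairs lie below a given one. We obtain an invertible triangular change of basis.
\end{proof}

\section{Non-elliptic annular webs in rank two}\label{sec:ranktwo}

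\subsection{Non-elliptic webs}

Let $\g$ have type $A_2$, $B_2$ or $G_2$, numbered so that $\dim V_1=3$, $4$ or $7$. Put $\theta=60^\circ$, $45^\circ$ or $30^\circ$, respectively. We use the trivalent webs and the pivotal structure of \cite{Ku}.

In type $A_2$ these are the webs of setting (A), with tags erased and an edge labeled $2$ read as a reversed edge labeled $1$. Every corner has angle $60^\circ$.

In the other two types edges are unoriented, and are called \emph{single} or \emph{double} according to their label. There is a vertex with labels $(1,1,2)$. Its two corners along the double edge have angle $\theta$, and its third corner has angle $180^\circ-2\theta$. In type $G_2$ there is also a vertex $(1,1,1)$, with corners of $60^\circ$. These are Kuperberg's formal exterior angles. The \emph{angle of a face} is the sum over its corners.

A double edge joining two trivalent vertices is \emph{internal}. Such edges are pairwise disjoint. The \emph{normal form} $\widehat w$ of a trivalent web $w$ is obtained by removing all of them, as follows. In type $B_2$, contract each one to a tetravalent vertex with corners of $90^\circ$. In type $G_2$, replace each one by a transverse single edge, turning an I into an H. In type $A_2$, put $\widehat w=w$. Passing to the normal form preserves the faces and their angles.

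\begin{definition}
A web in normal form is \emph{non-elliptic} if it has no closed component, and every face that neither meets the boundary nor contains the puncture has angle at least $360^\circ$.
\end{definition}

For $A_2$ these are the non-elliptic webs of \cite{AKZ}. We use Kuperberg's enumeration \cite[Sections 4 and 6]{Ku}: \emph{in an unpunctured disk, the number of non-elliptic webs with boundary $T$ is $\dim\Hom_{U_q(\g)}(V_T,\K)$.}

\subsection{Growth webs in rank two}

Let $H_{12}$ and $H_{21}$ consist of two vertices joined by a single rung. A crossing then contributes $\theta$ to the faces above and below it, and $180^\circ-\theta$ to the faces on its left and right.

For the highest and lowest $b$, let $t_b$ be a plain strand. The remaining $t_b$ are the webs in Table \ref{tab} and their left-right mirror images. Mirroring exchanges $X_b$ with $Y_b$ and $i$ with $i^*$.

In the table, $O$ is the face below the box. The faces above the successive inputs are $L_1,L_2,\dots$, and those above the successive outputs are $R_1,R_2,\dots$. The boundary edge, labeled $i$, separates the last $L_j$ from the last $R_j$. The letter $C$ denotes a face inside the box. A vertex is listed by the three faces around it, and all edges inside a box are single.

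\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|l|c|l|}
\hline
type & $(i;X_b;Y_b)$ & vertices & angle at $O$ & other angles\\
\hline
all & $(1;1;2)$ & $OL_1R_1$ & $\theta$ & \\
\hline
$B_2$ & $(2;2;11)$ & $OL_1R_1,\ L_1R_1R_2$ & 45 & $R_1$: 180\\
 & $(2;1;1)$ & $OL_1R_1$ & 90 & \\
\hline
$G_2$ & $(1;2;11)$ & $OL_1R_1,\ L_1R_1R_2$ & 30 & $R_1$: 180\\
 & $(1;1;1)$ & $OL_1R_1$ & 60 & \\
 & $(2;2;111)$ & $OL_1R_1,\ L_1R_1R_2,\ L_1R_2R_3$ & 30 & $R_1,R_2$: 180\\
 & $(2;1;11)$ & $OL_1R_1,\ L_1R_1R_2$ & 60 & $R_1$: 180\\
 & $(2;2;11)$ & $OL_1R_1,\ L_1R_1R_2$ & 30 & $R_1$: 240\\
 & $(2;11;21)$ & $OL_1R_1,\ L_1L_2R_1,\ L_2R_1R_2$ & 30 & $L_1$: 180,\ $R_1$: 210\\
 & $(2;111;22)$ & $OL_1R_1,\ L_1L_2R_1,\ L_2R_1C,$ & 30 & $L_1,L_2,R_1$: 180\\
 & & $L_2L_3C,\ R_1R_2C,\ L_3R_2C$ & & $C$: 360\\
 & $(2;1;1)$ & $OL_1R_1$ & 120 & \\
 & $(2;2;2)$ & $OL_1C,\ OR_1C,\ L_1R_1C$ & 60 & $C$: 360\\
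\hline
\end{tabular}
\medskip
\caption{Growth webs in rank two. Strings are read from bottom to top and angles are in degrees. The angles of the two faces along the boundary edge are omitted.}\label{tab}
\end{table}

Together with the plain strands and mirror images, the table gives $3+3$, $4+5$ and $7+14$ webs in the three types. Decomposing $V_i$ into strings for the simple roots $\alpha_1,\alpha_2$ shows that the pairs $(|X_b|,|Y_b|)$ are exactly the pairs $(\eps(b),\varphi(b))$. In type $A_2$ these are the growth webs of Lemma \ref{lem:tiles}.

In type $B_2$ the weights of $V_1$ are $\pm\omega_1$ and $\pm(\omega_2-\omega_1)$. In type $G_2$ they are these, together with $0$ and $\pm\alpha_1$. In both types $\alpha_1=2\omega_1-\omega_2$.

Define the \emph{standard height} $h$ on the closure of a monotone web by letting it increase by $\omega_i$ upwards across each strand labeled $i$. In the boxes $(2;111;22)$ and $(2;2;2)$, and their mirror images, set $h(C)-h(O)$ equal to $\omega_1+\omega_2$ and $\omega_1$, respectively. Comparing the table with the lists of weights shows that $h$ is a height function. It also shows the following.
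\begin{itemize}
\item[$(*)$] An edge joining two trivalent vertices has equal heights on its two sides only if it is the edge $L_1R_1$ of the box $(2;1;11)$ or of its mirror image.
\end{itemize}

\begin{lemma}\label{lem:ranktwo}
In types $B_2$ and $G_2$, these webs satisfy Lemma \ref{lem:tiles} over $\K$, for suitable bases $\{v_b\}$.
\end{lemma}

\begin{proof}
We need the highest weight coefficient of $H_{ij}$ to be nonzero. We also need the functionals $y\mapsto t_b(v_{X_b}\otimes y)$ on $V_i[\mu]$, for $b$ of weight $\mu$, to be independent; we then take $\{v_b\}$ to be the dual basis. Each vertex spans a one-dimensional space of intertwiners. After rescaling the vertices, it suffices to check both conditions at $q=1$.

At $q=1$, the $B_2$ vertex is the projection $\bigwedge^2V_1\to V_2$. Its coefficient is nonzero on every balanced triple of weights. The $G_2$ vertex $(1,1,1)$ is the invariant $3$-form, which is nonzero on every balanced triple other than $(0,0,0)$. The $G_2$ vertex $(1,1,2)$ is the action of $\g$ on $V_1$. By $\mathfrak{sl}_2$ theory, it is nonzero on every balanced triple in which the double edge has nonzero weight.

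Leave aside the last two rows of the table. In all other cases the weight space is a line, and the standard height is the only balanced extension of the outer weights. For trees this is clear. For $(2;111;22)$ it holds because $h(R_2)-h(L_2)=2(\omega_2-\omega_1)$ is a sum of two weights of $V_1$ in only one way. So the required coefficient is a single product of nonzero numbers.

The last two rows give functionals on the Cartan subalgebra. The web $(2;1;1)$ gives a nonzero multiple of $\omega_1$. Since $V_1$ is orthogonal, the web $(2;2;2)$ is proportional to $\tr_{V_1}(xyz)=\frac12\tr_{V_1}([x,y]z)$. It is thus a nonzero multiple of the Lie bracket, and gives a nonzero multiple of $\omega_2$. These two functionals are independent.
\end{proof}

From now on $\G(J)$ is built from these pieces. By Theorem \ref{thm:basis}, the trivalent webs $\G(J)$ form a basis of $\Sk(S)$ over $\Bbbk[z_1,z_2]$. Write $\widehat\G(J)$ for the normal form of $\G(J)$.

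\subsection{Bijection with closed state strings}

\begin{theorem}\label{thm:bijection}
In types $A_2$, $B_2$ and $G_2$, the map $\widehat\G$ is a bijection from closed state strings for $S$ to isotopy classes of non-elliptic annular webs with boundary $S$. Its inverse is the map $\M$ defined below.
\end{theorem}

The theorem follows from Propositions \ref{prop:nonelliptic}, \ref{prop:injective} and \ref{prop:surjective}.

\begin{proposition}\label{prop:nonelliptic}
The web $\widehat\G(J)$ is non-elliptic.
\end{proposition}

\begin{proof}
Every strand of $\G(J)$ ends on a box, and every box is connected to the boundary. So there are no closed components. The faces $C$ have angle $360^\circ$.

Any other face avoiding the boundary and the puncture is a disk, and lifts to a bounded region of the strand diagram. This region is bounded by strand segments, which meet at crossings and at the faces $O$, $L_j$, $R_j$ of boxes. Call these meeting places \emph{turns}. From the table and the angles at a crossing we have:
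\begin{enumerate}
\item every turn has angle at least $\theta$, and at least $2\theta$ if the label does not change there;
\item a turn $L_j$ or $R_j$ has angle at least $180^\circ$, and at least $180^\circ+\theta$ if the label changes there.
\end{enumerate}
Since strands run rightwards, the region has a leftmost turn and a rightmost turn. Each of these two is either as in (2), or is a crossing of angle $180^\circ-\theta$. The label changes at every crossing, and it changes an even number of times around the region.

If neither extreme turn is a crossing, the total is at least $360^\circ$ by (2). If exactly one is a crossing, the label changes at some other turn, which supplies the missing $\theta$ by (1) or (2). If both are crossings, there is a further turn, since two strands cross at most once. Two further turns supply the missing $2\theta$ by (1). If there is only one, the label does not change there, so it supplies $2\theta$ by itself.
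\end{proof}

By a cut path of a web $v$ in normal form we mean a cut path in any trivalent web $w$ with $\widehat w=v$. Suppose that the cut paths to each $Q_k$ have a least weight $\lambda_k$, and that $\lambda_k-\lambda_{k-1}$ is a weight of $V_{s_k}$. Define $\M(v)=(b_1,\dots,b_n)$ by
\[
\wt b_k=\lambda_k-\lambda_{k-1}.
\]
This determines $b_k$ except in type $G_2$ when $s_k=2$ and $\lambda_k=\lambda_{k-1}$. In that case take $\eps(b_k)=\omega_1$ if the $k$-th boundary edge ends at a vertex whose third face is reached by a cut path of weight $\lambda_k-\omega_1$. Otherwise take $\eps(b_k)=\omega_2$.

\begin{proposition}\label{prop:injective}
The string $\M(\widehat\G(J))$ is defined and equals $J$.
\end{proposition}

\begin{proof}
Let $h$ be the standard height on $\G(J)$, let $v=\widehat\G(J)$, and let $\widehat w=v$. We claim that \eqref{eq:flow} holds for all cut paths of $w$. In type $A_2$ there is nothing to prove. In the other types it suffices to show that $h$ changes by at most $\omega_i$ across each edge of $w$ labeled $i$, in either direction.

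An internal double edge of $\G(J)$ is part of a strand, so its sides have heights $\nu$ and $\nu+\omega_2$ for some $\nu$. Each of the two faces at its ends meets both sides along single edges, and so has height $\nu+\omega_1$ or $\nu+\omega_2-\omega_1$. The heights of the two end faces therefore differ by $0$ or $\pm\alpha_1$.

In type $B_2$, the web $w$ arises from $\G(J)$ by replacing some internal double edges with transverse double edges. Since $0$ and $\pm\alpha_1$ are weights of $V_2$, the claim follows.

In type $G_2$, they are weights of $V_1$, so $h$ is a height function on $v$. It remains to consider an internal double edge of $w$. It separates the faces $A,A'$ at the ends of a single edge $e$ of $v$, both of whose endpoints are $(1,1,1)$ vertices. Passing through either side of $e$ writes $h(A')-h(A)$ as a sum of two weights of $V_1$. Such a sum is at most $2\omega_1-\alpha_1=\omega_2$ unless it equals $2\omega_1$.

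Suppose it equals $2\omega_1$. Then both sides of $e$ have height $h(A)+\omega_1$. The edge $e$ did not come from a double edge of $\G(J)$, since then $h(A')-h(A)=\pm\omega_2$. So $e$ is an edge of $\G(J)$. By $(*)$, one of its endpoints lies on a double boundary edge, a contradiction. This proves the claim.

The ray $\rho_k$ has weight $h(Q_k)$ in $\G(J)$. Hence $\lambda_k=h(Q_k)$ is the least weight of a cut path of $v$ to $Q_k$, and $\M$ recovers every $\wt b_k$. Finally consider the ambiguous case. For the box $(2;1;1)$ the third face is $O$, which a vertical path reaches with weight $\lambda_k-\omega_1$. For the box $(2;2;2)$ it is $C$. Here $h(C)=\lambda_k-\omega_1+\alpha_1$, so the claim rules out such a path.
\end{proof}

\begin{proposition}\label{prop:surjective}
Every non-elliptic annular web $v$ with boundary $S$ is isotopic to some $\widehat\G(J)$.
\end{proposition}

\begin{proof}
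\emph{Step 1: the disk.} If $K$ is closed and $\lambda(K)=0$, then $\G(K)$ misses $\rho_0$ and is a web in a disk. By the last two propositions, the corresponding webs $\widehat\G(K)$ are non-elliptic and pairwise distinct. By \eqref{eq:count} and Kuperberg's enumeration, they are all the non-elliptic webs in the disk with the given boundary.

\emph{Step 2: a monotone representative.} Choose a trivalent web $w$ with $\widehat w=v$ and a cut path $\gamma$ of $w$ to $Q_0$, so that $\lambda=\wt\gamma$ is minimal among all such choices. Cutting along $\gamma$ gives a web $w'$ in a disk, with boundary $XSX^*$ and $|X|=\lambda$. It has no closed components, and its inner faces are faces of $w$ that avoid the boundary and the puncture. By Step 1, its normal form is $\widehat\G(aJc)$ for some state string $aJc$.

Glue the two sides of $\G(aJc)$ back together, obtaining an annular web $w_1$. The normal form is computed one edge at a time, so $\widehat w_1=v$. As in \eqref{eq:three}, the web $w_1$ has cut paths to $Q_0$ of weights $\wt a\leq\lambda$ and $-\wt c\leq\lambda$. By minimality both are equal to $\lambda$. So $J$ is closed, and the boxes of $a$ and $c$ are plain strands. Therefore $w_1$ is the closure of a monotone web of type $(\lambda,J)$.

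\emph{Step 3: no double crossings.} Suppose that two strands of $w_1$ cross twice in the universal cover. Two consecutive crossings bound a bigon, which contains no box. Choose such a bigon minimal under inclusion. There are only two labels, so a strand entering the bigon can cross only one of its sides, and would create a smaller bigon. Hence the bigon is a face. Its angle is $360^\circ-2\theta$, which contradicts non-ellipticity.

A closed strand lifts to an infinite line. This line meets each finite lifted strand an even number of times, and meets any other such line either never or infinitely often. So it meets no other strand, and gives a closed component of $w_1$. Thus there are no closed strands.

\emph{Step 4: uniqueness.} The lifted strands of each label form a noncrossing perfect matching of the brackets of $J$, joining each opening bracket to a later closing one. The only such matching is that of Section \ref{sec:growth}. In both $w_1$ and $\G(J)$, two lifted strands cross once if their ends interleave, and are disjoint otherwise.

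The strands that cross a given strand all have the same label, so they are pairwise disjoint. The order in which they cross it is therefore determined by their ends. Hence the two lifted diagrams are isomorphic as plane graphs, compatibly with the boundary and with translation. Neither has a closed component, so $w_1$ is isotopic to $\G(J)$, and $v$ to $\widehat\G(J)$.
\end{proof}

\begin{remark}
In type $A_2$, a cut path of weight $a\omega_1+b\omega_2$ meets the web $a+b$ times, and $a+b$ is strictly increasing for the order $<$. So our cut paths of least weight are those with the fewest intersections, and $\M$ is the map of \cite{AKZ}. Its inverse $\G$ therefore agrees with their growth algorithm.
\end{remark}

\subsection{Counting webs}

The number of closed state strings for $S$ is $\dim V_S[0]$. For $SL(N)$, the rank of $\Sk(S)$ is thus the number of $n\times N$ matrices with entries in $\{0,1\}$, row sums $s_1,\dots,s_n$, and all column sums equal. For $Nm$ points labeled $1$ it is $(Nm)!/(m!)^N$.

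In type $B_2$ there are $\binom{2m}{m}^2$ non-elliptic annular webs with $2m$ single endpoints, one for each closed walk of length $2m$ on the square lattice. In type $G_2$, the number with $n$ single endpoints is the constant term of
\[
(1+x+x^{-1}+y+y^{-1}+xy+x^{-1}y^{-1})^n,
\]
which equals $1,7,31,175$ for $n=1,2,3,4$.

\end{document}
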